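\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Vanishing of Yoneda's Ext and freeness of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an abelian category, Yoneda's $\Ext$ detects projective objects. The corresponding statement for groups is the Stallings--Swan theorem. For Lie algebras it is a question of Bourbaki, whose answer is negative in characteristic $p>2$ already for one defining relation. We work in characteristic zero. We prove the analog of Stallings' theorem on ends for one-relator Lie algebras: $H^1(L,U(L))\neq0$ if and only if the relator lies in a proper free factor. Hence a one-relator Lie algebra whose abelian extensions all split is free. We also prove that locally free Lie algebras of cohomological dimension one are free, which reduces Bourbaki's question to the finitely generated case. That case is not settled here in general. The main tool is a canonical coalgebra which takes the place of the vertex set of a Bass--Serre tree.

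\textbf{Keywords}: cohomology, extension, free Lie algebra, ends, coalgebra.

\textbf{MSC}: 17B01; 17B56; 16T15; 18G15; 18G20.
\end{abstract}

\section*{Introduction}

In 1960 Yoneda \cite{Y60} showed how to develop the functors $\Ext^n$ from exact sequences alone. Cigoli, Mantovani, Metere and Vitale \cite{CMMV} carried his Classification Theorem to a non-additive setting that includes groups and Lie algebras. There, the similarity classes of crossed $n$-fold extensions of an object $C$ by a $C$-module form the fibers of a discrete opfibration.

A basic property of Yoneda's functors is that they recognize projective objects: $C$ is projective precisely when $\Ext^1(C,-)=0$. It is natural to ask the same of their non-additive counterparts. \emph{If all the fibers over $C$ are trivial, must $C$ be projective?} This is no longer formal, because the hypothesis only concerns extensions with abelian kernel.

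For groups the answer is positive. Stallings \cite{Stallings} obtained it for finitely generated groups from his theorem on ends, and Swan \cite{Swan} removed the finiteness assumption. For Lie algebras over a field, where projective objects are again free, the question goes back to Bourbaki \cite[Ch.~II, \S2, Exercise 9]{Bourbaki}; see \cite{Zus} for its history. The answer is well known to be positive for positively graded Lie algebras, and Feldman \cite{Feldman} proved it for Lie algebras with two generators. On the other hand, Mikhalev, Umirbaev and Zolotykh \cite{MUZ} gave a counterexample in each characteristic $p>2$, with three generators and one relation. To our knowledge, in characteristic zero the question has remained open even for one relation.

We prove the following statements over an arbitrary field of characteristic zero. Here $F$ is a free Lie algebra of finite rank, $0\neq\rho\in F$, and $L=F/(\rho)$.
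\begin{itemize}
\item[(A)] $H^1(L,U(L))\neq0$ if and only if $\rho$ lies in a proper free factor of $F$ (Theorem \ref{thm:ends}).
\item[(B)] If every extension of $L$ with abelian kernel splits, then $\rho$ belongs to a basis of $F$, so that $L$ is free (Theorem \ref{thm:free}).
\item[(C)] Any locally free Lie algebra whose extensions with abelian kernel all split is free (Theorem \ref{thm:swan}).
\end{itemize}
Statement (C) does for Lie algebras what Swan's theorem does for groups. Together with (B), it answers Bourbaki's question for all Lie algebras that can be built by adjoining one relation at a time (Corollary \ref{cor:towers}). We stress that we do not answer it for arbitrary finitely generated Lie algebras. One obstacle is that the literal analog of Stallings' theorem already fails for two relations (Example \ref{ex:two}).

The proofs of Stallings' theorem rest on the Boolean algebra of almost invariant subsets of a group, for which Lie algebras have no evident substitute. We proceed differently. In Section \ref{sec:weights} an extremal choice of weights reduces (A) to a homogeneous relation. In Section \ref{sec:graded} we form the universal extension $E$ of the trivial module by a free module. For a free product of one-ended groups, this would be the permutation module on the vertices of the Bass--Serre tree, and the Dicks--Dunwoody theory \cite{DD} is our model. We show that $E$ carries a canonical cocommutative coalgebra structure. Its unique grouplike element plays the role of a vertex, and a homological analysis of the infinitesimal neighborhoods of its orbit produces the free factor. Sections \ref{sec:one} and \ref{sec:infinite} contain the proofs of (A), (B) and (C), and Section \ref{sec:examples} discusses the hypotheses.

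Graded Lie algebras with $H^1(L,U(L))\ne0$ have been studied by B\o gvad and Jacobsson \cite{BJ}, and a homological Bass--Serre theory for Lie algebras is developed in \cite{KMP}. We do not use their results. The standard facts that we do use are listed as (F1)--(F5) in the Appendix.

\tableofcontents

\section{Extensions, derivations and one-relator Lie algebras}\label{sec:prelim}

The ground field $k$ has characteristic zero, except in Example \ref{ex:p}. Undecorated tensor products are taken over $k$ and carry the diagonal action. For a Lie algebra $L$ we write $U=U(L)$ for the enveloping algebra and $I=I_L$ for its augmentation ideal. Modules are left modules unless stated otherwise.

A \emph{derivation} into a module $M$ is a linear map $d\colon L\to M$ with $d[x,y]=x\,d(y)-y\,d(x)$. Derivations correspond to $U$-linear maps $I\to M$. The space $\Der(L,U)$ is a right $U$-module. If $\iota\colon L\to U$ denotes the inclusion, then
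\[
H^1(L,U)=\Der(L,U)/\iota U .
\]

In the setting of \cite{CMMV}, the similarity classes of crossed $n$-fold extensions of $L$ by $M$ form the Chevalley--Eilenberg group $H^{n+1}(L,M)=\Ext^n_U(I,M)$. So the following conditions are equivalent: all these groups vanish for $n\ge1$; every extension of $L$ with abelian kernel splits; $I$ is a projective module. We express them by writing $\cd L\le1$. By (F1), this property passes to subalgebras.

Let $F$ be free on a family $(x_i)$. Every $u\in I_F$ can be written uniquely as
\[
u=\sum_i(\partial_iu)\,x_i=\sum_ix_i\,(\partial'_iu),\qquad \partial_iu,\ \partial_i'u\in U(F).
\]
These are the \emph{Fox derivatives}. By (F1), an element $\rho\in F$ involves $x_i$ if and only if $\partial_i'\rho\ne0$. If $L=F/R$, the maps $\partial_i$ induce the classical exact sequence
\begin{equation}\label{eq:relation}
0\longrightarrow R/[R,R]\longrightarrow\textstyle\bigoplus_iU\longrightarrow I\longrightarrow0 .
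\end{equation}

\begin{Lemma}\label{lem:basis}
If a subset $Y$ of $L$ is a basis of the $U$-module $I$, then $L$ is free on $Y$.
\end{Lemma}
\begin{proof}
By (F1), $Y$ generates $L$. For the resulting presentation, (\ref{eq:relation}) gives $R=[R,R]$. Since $F$ is residually nilpotent, $R=0$.
\end{proof}

Assigning positive integer \emph{weights} to the generators makes $F$ graded and filters its quotients. The \emph{top form} $\bar\rho$ of a non-zero $\rho\in F$ is its component of highest degree.

\begin{Proposition}[\cite{Shirshov,Labute,Anick}]\label{prop:onerel}
Let $0\neq\rho\in F$ and $L=F/(\rho)$. The graded algebra associated with $U(L)$ is $U(F/(\bar\rho))$. Moreover, the sequence
\[
0\longrightarrow U\longrightarrow\textstyle\bigoplus_iU\longrightarrow U\longrightarrow k\longrightarrow0
\]
given by $(\partial_i\rho)$ and $(x_i)$ is a free resolution of the left module $k$. Using $(\partial_i'\rho)$ one gets a resolution of the right module $k$.
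\end{Proposition}

Indeed, for the order given by weight and then lexicographically, the leading word of $\rho$ is a Lyndon--Shirshov word. It therefore has no overlap with itself, so $\{\rho\}$ and $\{\bar\rho\}$ are Gr\"obner bases and Anick's resolution stops at length two. As a consequence, for every module $Y$,
\begin{equation}\label{eq:H2}
H_2(L,Y)=\{c\in Y\mid(\partial'_i\rho)\,c=0\text{ for all }i\}.
\end{equation}
Thus $H_2(L,-)$ is left exact, and we regard its elements, the \emph{cycles}, as elements of $Y$. If $\rho$ is homogeneous of degree $N$ and $Y$ is graded, then $H_2(L,Y)_t$ is a subspace of $Y_{t-N}$.

\section{Weighted bases and free factors}\label{sec:weights}

In this section $F$ is a non-zero free Lie algebra of finite rank $n$. A \emph{free factor} is a subalgebra generated by part of a basis.

\begin{Definition}
A subset of $F$ is \emph{full} if it lies in no proper free factor. If $F$ is graded by weights, a set of homogeneous elements is \emph{graded-full} if it lies in no subalgebra generated by a proper subset of a homogeneous basis.
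\end{Definition}

\begin{Lemma}\label{lem:weights}
Let $\Sigma$ be a finite full subset of $F$. There are a basis of $F$, positive integer weights on it, and an integer $N$ such that all elements of $\Sigma$ have degree at most $N$ and their components of degree $N$ form a graded-full set.
\end{Lemma}
\begin{proof}
For a basis $\mathbf x$, let $A(\mathbf x)\subseteq\mathbb N^n$ be the set of multidegrees of the non-zero multihomogeneous components of the elements of $\Sigma$. Put
\[
\Pi(\mathbf x)=\{w\in\mathbb R^n\mid w_i\ge\delta\text{ for all }i,\ \ \alpha\cdot w\le1\text{ for all }\alpha\in A(\mathbf x)\},
\]
where $\delta>0$ is a fixed rational number, small enough for one of these sets to be non-empty. Each $\Pi(\mathbf x)$ is compact, because every variable occurs in $\Sigma$. If $\Pi(\mathbf x)\neq\emptyset$, the entries of each $\alpha\in A(\mathbf x)$ are at most $1/\delta$. So only finitely many polytopes arise as $\mathbf x$ varies. Hence we can choose $\mathbf x$ and a rational point $w\in\Pi(\mathbf x)$ at which $\sum w_i$ is maximal among all bases and all points.

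Grade $F$ by $w$. Suppose that the components of degree $1$ of the elements of $\Sigma$ do not involve the member $y_j$ of some homogeneous basis $\mathbf y$. After reordering, $\mathbf y$ has the same weights as $\mathbf x$, as one sees in $F/[F,F]$. So $w\in\Pi(\mathbf y)$, and every $\alpha\in A(\mathbf y)$ with $\alpha\cdot w=1$ has $\alpha_j=0$. We can then increase $w_j$ slightly without leaving $\Pi(\mathbf y)$, a contradiction. Clearing denominators completes the proof.
\end{proof}

The rest of this section is needed only in Section \ref{sec:infinite}. The next result is a form of the rank theorem of Mikhalev and Zolotykh \cite{MZ}; see also \cite{Umirbaev}. We include the short proof that Lemma \ref{lem:weights} provides.

\begin{Proposition}\label{prop:rank}
A derivation from $F$ to a free module which vanishes on a finite full subset $\Sigma$ is zero.
\end{Proposition}
\begin{proof}
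We may assume that the module is $U=U(F)$. Choose a weighted basis $(x_i)$ by Lemma \ref{lem:weights}, and let $\bar\Sigma$ be the resulting graded-full set. Let $K\subseteq U^n$ be the graded right module of derivations that vanish on $\bar\Sigma$. If a non-zero derivation vanishes on $\Sigma$, its top component belongs to $K$, so $K\neq0$.

The quotient $U^n/K$ embeds in a free module, so it is free by (F5). Thus $K$ is a graded direct summand of $U^n$, and it is not contained in $U^nI$. After renumbering, it contains a homogeneous $d$ with $d(x_1)=1$.

Adjoin to $F$ a free generator $t$ of the same weight as $x_1$. Let $\theta$ be the derivation of the enlarged Lie algebra with $\theta(t)=0$ and $\theta(h)=d(h)\cdot t$ for $h\in F$, the dot denoting the adjoint action. It preserves the weight and raises the degree in $t$, so $\exp\theta$ is a well-defined automorphism. Composing with the substitution $t\mapsto-x_1$, we obtain a graded endomorphism $\psi$ of $F$. It fixes $\bar\Sigma$, kills $x_1$, and satisfies $\psi(x_i)\equiv x_i$ modulo the ideal generated by $x_1$. So $x_1,\psi(x_2),\dots,\psi(x_n)$ is a homogeneous basis whose last $n-1$ members generate a subalgebra containing $\bar\Sigma$. This is a contradiction.
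\end{proof}

The \emph{closure} of a subset $\Sigma$ of $F$ is the common kernel of all derivations from $F$ to free modules that vanish on $\Sigma$.

\begin{Corollary}\label{cor:closure}
The closure of a finite subset of $F$ is a free factor.
\end{Corollary}
\begin{proof}
Let $F_1$ be a free factor of least rank containing $\Sigma$; we may assume $F_1\neq0$. Then $\Sigma$ is full in $F_1$. Free $U(F)$-modules are free over $U(F_1)$, so the closure contains $F_1$ by Proposition \ref{prop:rank}. Conversely, $F_1$ is the common kernel of the Fox derivatives with respect to the remaining basis elements.
\end{proof}

\section{The vertex coalgebra of a graded one-relator Lie algebra}\label{sec:graded}

This section proves the following theorem, through a series of lemmas.

\begin{Theorem}\label{thm:graded}
Let $F$ be a free Lie algebra of finite rank $n\ge2$, graded by positive weights. Let $\rho\in F$ be homogeneous and graded-full, and put $\g=F/(\rho)$. Then $H^1(\g,U(\g))=0$.
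\end{Theorem}

We write $U=U(\g)$, $N=\deg\rho$, and $H_j(Y)=H_j(\g,Y)$. A homogeneous element outside $[F,F]$ belongs to a homogeneous basis, so $\rho\in[F,F]$. Since $\rho$ involves every generator $x_i$, all weights are smaller than $N$. Moreover $H_2(k)$ is one-dimensional and lies in degree $N$, and $U(F)\to U$ is bijective in degrees below $N$.

\subsection{The module $E$}

\begin{Lemma}\label{lem:H1free}
$H^1(\g,U)$ is a graded free right $U$-module of finite rank.
\end{Lemma}
\begin{proof}
Put $Z=\Der(\g,U)$. We have an exact sequence of graded right modules
\[
0\longrightarrow Z\longrightarrow U^n\longrightarrow U\longrightarrow T\longrightarrow0,
\]
where the middle map sends $(c_i)$ to $\sum(\partial_i\rho)c_i$ and $T$ is its cokernel. By Proposition \ref{prop:onerel} and (F3), $U$ has graded global dimension two. So $Z$ is graded free.

To bound its rank we adapt an idea from \cite{JL}. Let $\mathcal D$ be a skew field containing $U$. The kernel of $Z\ot_U\mathcal D\to\mathcal D^n$ is $\Tor_2^U(T,\mathcal D)=H_2(T\ot\mathcal D)$. Take a non-zero element of $T\ot\mathcal D$, and look at its component of lowest degree in $T$. On this component, $\partial_1'\rho$ acts to leading order by multiplication on $\mathcal D$, which is injective. By (\ref{eq:H2}) the kernel vanishes, so $Z$ has rank at most $n$.

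It remains to show that $\iota$ belongs to a homogeneous basis of $Z$, that is, $\iota\notin ZI$. Otherwise $\iota=\sum d_\alpha u_\alpha$, with non-zero homogeneous $u_\alpha\in I$ and non-zero homogeneous derivations $d_\alpha$ of negative degree. The equations
\[
\sum_i(\partial_i\rho)\,d_\alpha(x_i)=0,\qquad x_i=\sum_\alpha d_\alpha(x_i)\,u_\alpha
\]
have degree less than $N$, so they hold in $U(F)$. They give $\rho=\sum(\partial_i\rho)x_i=0$ in $U(F)$, which is absurd.
\end{proof}

Choose homogeneous derivations $d_1,\dots,d_m$ whose classes form a basis of $H^1(\g,U)$. Our goal is to prove $m=0$. Let $Q$ be the free module on generators $q_\alpha$ of degree $-\deg d_\alpha$. Define a graded module $E=ke\oplus Q$ by $\deg e=0$ and
\[
x\,e=\sum_\alpha d_\alpha(x)\,q_\alpha\qquad(x\in\g).
\]
It fits into an exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow Q\longrightarrow E\stackrel{\ep}{\longrightarrow}k\longrightarrow0 .
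\end{equation}
The module $E$ is bounded below, has finite-dimensional components, and admits a finite free resolution. Since $Q$ is free, $\ep$ induces an isomorphism $H_2(E)\cong H_2(k)$ and an injection $H_1(E)\to H_1(k)$.

\begin{Lemma}\label{lem:thin}
For every free module $P$, one has $\Hom_U(E,P)=0=\Ext^1_U(E,P)$.
\end{Lemma}
\begin{proof}
The connecting map $\Hom_U(Q,P)\to H^1(\g,P)$ of (\ref{eq:E}) is bijective for $P=U$, by construction. Both sides commute with direct sums, so it is bijective for all free $P$. Also $\Hom_U(k,P)=0$ and $\Ext^1_U(Q,P)=0$. The long exact sequence gives the result.
\end{proof}

\subsection{The coalgebra structure and the subalgebra $S$}

\begin{Lemma}\label{lem:coalgebra}
There is a $U$-linear map $\Delta\colon E\to E\ot E$ of degree zero which makes $E$ a cocommutative coalgebra with counit $\ep$.
\end{Lemma}
\begin{proof}
For any module $Y$, the module $Q\ot Y$ is free by (F2). So Lemma \ref{lem:thin} shows that $\ep\ot1$ induces a bijection
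\[
\Hom_U(E,E\ot Y)\cong\Hom_U(E,Y).
\]
By iteration, for each $j\ge1$ there is exactly one $U$-linear map $E\to E^{\ot j}$ whose composite with $\ep^{\ot j}$ is $\ep$. Let $\Delta$ be this map for $j=2$. Uniqueness for $j=1,2,3$ gives the counit laws, cocommutativity and coassociativity. It also shows that $\Delta$ equals its component of degree zero.
\end{proof}

\begin{Lemma}\label{lem:grouplike}
The coradical of $E$ is spanned by a grouplike element $\gamma$ of degree zero.
\end{Lemma}
\begin{proof}
The properties of $E$ established so far persist under extension of scalars. Assume first that $k$ is algebraically closed.

We claim that $E$ is indecomposable as a graded module. In any decomposition into two summands, one of them, say $E'$, has $H_2(E')=0$, because $\dim H_2(E)=1$. By (F3) it has a resolution $0\to P_1\to P_0\to E'\to0$ by finitely generated free modules. As $\Ext^1_U(E',P_1)=0$, this resolution splits and $E'$ is projective. As $\Hom_U(E',U)=0$, we get $E'=0$.

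By (F4), $E$ is the direct sum of its irreducible components, one for each grouplike element. The projection onto a component has the form $(f\ot1)\Delta$, with $f$ an idempotent of the commutative algebra $E^*$. The elements of $\g$ and the degree operator act on $E^*$ by derivations, and derivations kill idempotents. So the components are graded submodules, and there is only one.

The unique grouplike element is fixed by all coalgebra automorphisms. In particular it is fixed by the action of $k^\times$ defined by the grading, so it has degree zero. For general $k$, the unique grouplike element of $E\ot\bar k$ is Galois invariant, and therefore lies in $E$.
\end{proof}

Consider the stabilizer and the orbit of $\gamma$:
\[
S=\{x\in\g\mid x\gamma=0\},\qquad E_0=U\gamma .
\]
Then $S$ is a graded subalgebra of $\g$, and $E_0$ is both a graded submodule and a subcoalgebra. Let $E_0\subseteq E_1\subseteq\cdots$ be the wedge filtration of (F4). Its term $E_j$ is the kernel of the iterated coproduct $E\to(E/E_0)^{\ot(j+1)}$, so it is a graded submodule. (Here subscripts refer to this filtration, not to the grading.) Put
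\[
X=E/E_0,\qquad X_j=E_j/E_{j-1}\quad(j\ge1).
\]
The second assertion below is an instance of Takeuchi's theorem on relative Hopf modules \cite{Takeuchi}.

\begin{Lemma}\label{lem:induced}
One has $E_0\cong U\ot_{U(S)}k$. For $j\ge1$ there is a graded $S$-submodule $C_j$ of $X_j$ such that $U\ot_{U(S)}C_j\to X_j$ is an isomorphism.
\end{Lemma}
\begin{proof}
Let $W$ be a graded complement of $S$ in $\g$. By (F1), $U\ot_{U(S)}k$ is isomorphic to the connected coalgebra $\Sym(W)$, whose space of primitive elements is $W$. The coalgebra map $u\mapsto u\gamma$ is injective on $W$, by the definition of $S$. So it is injective, by (F4).

The coproduct induces a $U$-linear coaction $X_j\to X_j\ot E_0$. Let $C_j$ consist of the elements $c$ that are sent to $c\ot\gamma$. It is an $S$-submodule, and it is the socle of the comodule $X_j$. The map
\[
U\ot_{U(S)}C_j\cong\Sym(W)\ot C_j\longrightarrow X_j
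\]
is a morphism of $E_0$-comodules with cofree domain, and it is bijective on socles. Socles are essential, so the map is injective. Cofree comodules are injective, so its image has a complement. This complement has zero socle, and hence vanishes.
\end{proof}

\begin{Lemma}\label{lem:S}
The map $H_2(S,k)\to H_2(\g,k)$ is an isomorphism.
\end{Lemma}
\begin{proof}
By Shapiro's lemma, this map is the composite of the inclusion $H_2(E_0)\subseteq H_2(E)$ with $H_2(E)\cong H_2(k)$. The target is one-dimensional, so it suffices to show that $H_2(S,k)\ne0$. Otherwise $S$ is free, by (F3). Then $H_2(E_0)=0$, and $H_2(X_j)=H_2(S,C_j)=0$ for all $j$. Since the filtration exhausts $E$ and $H_2$ is left exact, this forces $H_2(E)=0$, which is false.
\end{proof}

By (F3), $S$ therefore has a minimal graded presentation with generators $s_a$ and a single relation $\sigma$, of degree $N$. Choose homogeneous lifts $\tilde s_a\in F$. The element $\sigma(\tilde s_a)$ lies in the degree $N$ part of $(\rho)$, which is $k\rho$. It is non-zero by Lemma \ref{lem:S} and Hopf's formula. After rescaling $\sigma$, we have
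\begin{equation}\label{eq:rho}
\rho=\sigma(\tilde s_a).
\end{equation}
Let $\omega$ be the largest weight of a generator $s_a$ that occurs in $\sigma$. We shall show that the $\tilde s_a$ of weight at most $\omega$ are part of a basis of $F$.

\subsection{The second homology of $X$}

Formula (\ref{eq:H2}) applies to $S$ and $\sigma$. Each non-zero derivative $\partial'_a\sigma$ has degree at least $N-\omega$, and at least one has degree exactly $N-\omega$. These derivatives remain non-zero in $U(S)\subseteq U$, since their degrees are less than $N$.

\begin{Lemma}\label{lem:first}
$H_2(X_1)_t=0$ for $t\le\omega$.
\end{Lemma}
\begin{proof}
We have $H_2(X_1)=H_2(S,C_1)$. An element of degree $t$ of this space is an element $c\in C_1\subseteq X$ of degree $t-N$, killed by all $\partial'_a\sigma$. Let $u$ be a non-zero derivative of degree $N-\omega$.

Since $E=k\gamma\oplus Q$ and $E_0=k\gamma\oplus I\gamma$, we have $X=Q/I\gamma$. Lift $c$ to a homogeneous $\tilde c\in Q$. Then $u\tilde c$ lies in $I\gamma$ and has degree $t-\omega\le0$. But $I\gamma$ is concentrated in positive degrees, so $u\tilde c=0$. As $Q$ is free over the domain $U$, we obtain $\tilde c=0$.
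\end{proof}

\begin{Lemma}\label{lem:tensor}
Let $Y$ be a graded module, bounded below and with finite-dimensional components. Then every cycle of $E_1\ot Y$ lies in $E_0\ot Y$.
\end{Lemma}
\begin{proof}
Let $z\in H_2(E_1\ot Y)_t$, and suppose that its image $c$ in $X_1\ot Y$ is non-zero. Let $p$ be the least degree such that $c$ has a non-zero component in $X_1\ot Y_p$. This component belongs to $H_2(X_1)_{t-p}\ot Y_p$. By Lemma \ref{lem:first},
\[
t-\omega>p .
\]

Put $Y'=Y/Y_{>p}$. The derivatives $\partial_a'\sigma$ send $Y'_{t-N}$ into degrees at least $t-\omega$, where $Y'$ vanishes. By (F2) and (\ref{eq:H2}),
\[
\dim H_2(E_0\ot Y')_t=\dim H_2(S,Y')_t=\dim Y'_{t-N}.
\]
On the other hand, $H_2(E_1)$ lies between $H_2(E_0)$ and $H_2(E)$, so it is one-dimensional and sits in degree $N$. Filter $Y'$ by degree. The successive quotients are trivial modules, so left exactness gives
\[
\dim H_2(E_1\ot Y')_t\le\sum_r\dim H_2(E_1)_{t-r}\cdot\dim Y'_r=\dim Y'_{t-N}.
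\]
Hence the inclusion $H_2(E_0\ot Y')_t\subseteq H_2(E_1\ot Y')_t$ is an equality. The image of $z$ in $E_1\ot Y'$ therefore lies in $E_0\ot Y'$. This contradicts the choice of $p$.
\end{proof}

\begin{Lemma}\label{lem:all}
$H_2(X)=H_2(X_1)$.
\end{Lemma}
\begin{proof}
Let a cycle of $X$ be represented by $c\in E_j$, with $j\ge2$. It is enough to show that $c\in E_{j-1}$. Put $Y=E/E_{j-2}$. Since $\Delta(E_j)\subseteq\sum_aE_a\ot E_{j-a}$, the composite
\[
E_j\stackrel{\Delta}{\longrightarrow}E\ot E\longrightarrow E\ot Y
\]
takes values in $E_1\ot Y$. It kills $E_0$, because $E_0\subseteq E_{j-2}$. So it induces a $U$-linear map $E_j/E_0\to E_1\ot Y$, which sends our cycle to a cycle. By Lemma \ref{lem:tensor},
\[
\Delta(c)\in E_0\ot E+E\ot E_{j-2}.
\]
By (F4), this means that $c\in E_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
The sequence $H_2(X)\to H_1(E_0)\to H_1(E)$ is exact, and $H_1(E)$ embeds in $H_1(k)$. By Lemmas \ref{lem:first} and \ref{lem:all}, the map
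\[
S/[S,S]=H_1(E_0)\longrightarrow H_1(k)=F/[F,F]
\]
is injective in degrees at most $\omega$. So the $\tilde s_a$ of weight at most $\omega$ are part of a homogeneous basis of $F$. By (\ref{eq:rho}), the subalgebra they generate contains $\rho$. As $\rho$ is graded-full, they form the whole basis, and $S=\g$.

Thus $\gamma$ is invariant. Writing $e-\gamma=\sum u_\alpha q_\alpha$, we find $d_\alpha=\iota u_\alpha$ for all $\alpha$. The classes of the $d_\alpha$ were a basis of $H^1(\g,U)$, so $m=0$.
\end{proof}

\section{The theorem on ends and the Freeness Theorem}\label{sec:one}

In this section $F$ is free of finite rank $n$, the element $\rho\in F$ is non-zero, and $L=F/(\rho)$.

\begin{Theorem}[Theorem on ends]\label{thm:ends}
$H^1(L,U(L))\ne0$ if and only if $\rho$ lies in a proper free factor of $F$.
\end{Theorem}
\begin{proof}
Suppose that $\rho$ does not involve $x_n$, in some basis. Then $\partial_n$ induces a derivation $L\to U(L)$ which takes the value $1$, and so is not inner.

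Conversely, let $\rho$ be full. If $n=1$, then $L=0$ and there is nothing to prove. If $n\ge2$, choose a basis $(x_i)$ and weights $w_i$ by Lemma \ref{lem:weights}, so that $\bar\rho$ is graded-full. Put $\g=F/(\bar\rho)$. By Proposition \ref{prop:onerel}, $U(\g)$ is the graded algebra associated with $U(L)$.

A non-zero derivation $L\to U(L)$ is given by elements $c_i$ with $\sum(\partial_i\rho)c_i=0$. Let $r=\max_i(\deg c_i-w_i)$, and let $\bar c_i$ be the class of $c_i$ in $U(\g)_{r+w_i}$. Then $\sum(\partial_i\bar\rho)\bar c_i=0$. By Theorem \ref{thm:graded}, there is $\bar u\in U(\g)_r$ with $\bar c_i=x_i\bar u$ for all $i$. Subtracting the inner derivation defined by a lift of $\bar u$ decreases $r$. Since $r$ is an integer bounded below, repeating this step shows that the derivation is inner.
\end{proof}

\begin{Theorem}[Freeness Theorem]\label{thm:free}
The following statements are equivalent:
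\begin{itemize}
\item[(i)] every extension of $L$ with abelian kernel splits;
\item[(ii)] the derivatives $\partial_1\rho,\dots,\partial_n\rho$ generate $U(L)$ as a right ideal;
\item[(iii)] $U(L)$ is a free associative algebra;
\item[(iv)] $L$ is a free Lie algebra;
\item[(v)] $\rho$ belongs to a basis of $F$.
\end{itemize}
\end{Theorem}
\begin{proof}
The implications (v) $\Rightarrow$ (iv) $\Rightarrow$ (iii) are clear, and (iii) $\Rightarrow$ (i) follows from (F5). Both (i) and (ii) say that the map $U\to U^n$ of Proposition \ref{prop:onerel} is a split monomorphism.

Assume (i), and let $F_1$ be a free factor of least rank containing $\rho$. If this rank is $1$, then (v) holds. Otherwise $L_1=F_1/(\rho)$ is non-zero. It is a retract of $L$, so $\cd L_1\le1$, and $I_1=I_{L_1}$ is a finitely generated projective module over $U_1=U(L_1)$. The restriction map
\[
\Hom_{U_1}(U_1,U_1)\longrightarrow\Hom_{U_1}(I_1,U_1)
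\]
is injective because $U_1$ is a domain, and surjective by Theorem \ref{thm:ends}. Finitely generated projective modules are reflexive, so the inclusion $I_1\to U_1$ is an isomorphism. This is absurd.
\end{proof}

The implication (iii) $\Rightarrow$ (iv) says that, for one relation, freeness can be read from the enveloping algebra. The criterion of \cite{MZ} for (v) requires the derivatives of $\rho$ to generate the unit ideal of $U(F)$. By (ii), it is enough that they do so modulo $\rho$.

\section{Infinitely generated Lie algebras}\label{sec:infinite}

A Lie algebra is \emph{locally free} if all its finitely generated subalgebras are free.

\begin{Theorem}\label{thm:swan}
A locally free Lie algebra $L$ with $\cd L\le1$ is free.
\end{Theorem}

Fix such an $L$. Then $U$ is a directed union of free associative algebras, so projective $U$-modules are free by (F5). Call a subset of $L$ \emph{good} if it is a basis of a direct summand of $I$.

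\begin{Lemma}\label{lem:good}
Let $Y\subseteq L$ be good and let $W\subseteq L$ be finite. There is a finite set $Y'$ such that $Y\cup Y'$ is good and $W\subseteq U(Y\cup Y')$.
\end{Lemma}
\begin{proof}
A complement of $UY$ in $I$ is free, so $Y$ extends to a basis of $I$. Let $B$ be a finite part of this basis whose span $UB$ contains $W$, and put $Y_0=B\cap Y$. Choose a non-zero finitely generated subalgebra $G$ of $L$ such that $U(G)$ contains $B$, $W$, and the coefficients expressing $W$ in terms of $B$. Then $G$ is free, and it contains $Y_0\cup W$ by (F1).

Restrict to $I_G$ the coordinate functions of $I$ that correspond to $B$, and compose them with a left $U(G)$-linear retraction $U\to U(G)$. This shows that $B$ is a basis of a direct summand $P$ of $I_G$.

Let $G_1$ be the closure of $Y_0\cup W$ in $G$. It is a free factor of $G$ by Corollary \ref{cor:closure}. The derivation $G\to I_G/P$ has free target and kills $Y_0\cup W$, so $G_1\subseteq P$.

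Let $G_0$ be the subalgebra generated by $Y_0$. It is free on $Y_0$ by Lemma \ref{lem:basis}. By (F1), it is the kernel of the derivation $G\to I_G/U(G)Y_0$, whose target is free over $U(G)$ and hence over $U(G_1)$. So $G_0$ is the closure of $Y_0$ in $G_1$, and is a free factor of $G_1$. Choose a basis $Y_0\cup Y'$ of $G_1$.

This set is a basis of a direct summand of $I_G$, and it lies in $P$. So it is a basis of a direct summand of $P$. Extending scalars to $U$, it becomes a basis of a direct summand of $UB$. It follows that $Y\cup Y'$ is good. Finally, $W\subseteq G_1\subseteq U(Y_0\cup Y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swan}]
We use Kaplansky's back-and-forth method, in the spirit of \cite{Swan}. Fix a basis $(b_i)_{i\in\Lambda}$ of $I$. By Zorn's lemma, there is a subset $Y\subseteq L$ which is maximal with the property of being a basis of $\bigoplus_{i\in\Lambda'}Ub_i$ for some $\Lambda'\subseteq\Lambda$.

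Suppose that there is an index $i_0\notin\Lambda'$. Starting from $Y^0=Y$ and $\Lambda^0=\{i_0\}$, we construct increasing sequences of good sets $Y^r$, each obtained by adding finitely many elements to $Y$, and of finite sets $\Lambda^r\subseteq\Lambda$. Each $b_i$ is a $U$-linear combination of finitely many elements of $L$. So Lemma \ref{lem:good} provides $Y^{r+1}\supseteq Y^r$ with $b_i\in UY^{r+1}$ for all $i\in\Lambda^r$. Then choose $\Lambda^{r+1}\supseteq\Lambda^r$ so that $Y^{r+1}$ lies in the span of the $b_i$ with $i\in\Lambda'\cup\Lambda^{r+1}$.

The union of the $Y^r$ is a basis of the span of the $b_i$ with $i\in\Lambda'\cup\bigcup_r\Lambda^r$. This contradicts maximality. So $Y$ is a basis of $I$, and Lemma \ref{lem:basis} applies.
\end{proof}

\begin{Corollary}\label{cor:reduction}
If Bourbaki's question has a positive answer for finitely generated Lie algebras over $k$, then it has a positive answer for all Lie algebras over $k$.
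\end{Corollary}
\begin{proof}
The condition $\cd L\le1$ passes to subalgebras, so Theorem \ref{thm:swan} applies.
\end{proof}

\begin{Corollary}\label{cor:towers}
Let $L$ be the union of a continuous well-ordered chain of subalgebras $L_\alpha$ with $L_0=0$. Suppose that each $L_{\alpha+1}$ is obtained from $L_\alpha$ by adjoining a set of generators and at most one relation. If every extension of $L$ with abelian kernel splits, then $L$ is free.
\end{Corollary}
\begin{proof}
All the $L_\alpha$ satisfy $\cd L_\alpha\le1$, and we show by induction that they are free. If $L_\alpha$ is free, then $L_{\alpha+1}$ has a presentation with at most one relation. So it is the free product of a free Lie algebra and a finitely generated one-relator Lie algebra, and the latter is free by Theorem \ref{thm:free}.

Subalgebras of free Lie algebras are free, by the Shirshov--Witt theorem. So the union of a chain of free Lie algebras is locally free. Theorem \ref{thm:swan} therefore settles the limit steps and the case of $L$ itself.
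\end{proof}

\section{Two examples and the remaining case}\label{sec:examples}

The first example shows that the assumption on the characteristic is needed.

\begin{Example}[\cite{MUZ}]\label{ex:p}
Let $k$ have characteristic $p>2$, and let $L$ be generated by $x,y,z$ subject to
\[
\rho=x+[y,z]+(\ad x)^p(z).
\]
In the free associative algebra, $\rho=x+[y+x^p,z]$. So $U(L)$ is free on $y+x^p$ and $z$, and $\cd L\le1$. It is shown in \cite{MUZ} that $L$ is not free. Our argument breaks down at Lemma \ref{lem:induced}: in characteristic $p$, the coalgebra $\Sym(W)$ has primitive elements outside $W$, namely $p$-th powers.
\end{Example}

Theorem \ref{thm:ends} implies that a one-relator Lie algebra with $H^1(L,U(L))\ne0$ is one-dimensional or a non-trivial free product. This is the form taken by Stallings' theorem for finitely generated torsion-free groups. For Lie algebras it does not extend to two relations.

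\begin{Example}\label{ex:two}
Let $\g$ be generated by $x,y,x',y'$ subject to
\[
[x,y]=0,\qquad[x',y]+[x,y']=0 .
\]
The assignment $d(x)=d(y)=0$, $d(x')=x$, $d(y')=y$ defines a derivation $\g\to U(\g)$, since $xy=yx$. It is not inner, because $U(\g)$ is a domain. So $H^1(\g,U(\g))\neq0$.

Suppose that $\g=A*B$ with $A$ and $B$ non-zero. As $\g$ is residually nilpotent, their abelianizations $V_A$ and $V_B$ are non-zero. The four-dimensional space $V=\g/[\g,\g]$ is $V_A\oplus V_B$. The kernel $R$ of the bracket $\Lambda^2V\to[\g,\g]/[\g,[\g,\g]]$ is the sum of a subspace of $\Lambda^2V_A$ and a subspace of $\Lambda^2V_B$. Both $V_A$ and $V_B$ have dimension at most three, so $R$ is spanned by elements whose square in $\Lambda^4V$ is zero.

But $R$ has basis $x\wedge y$ and $x'\wedge y+x\wedge y'$, and its only elements of square zero are the multiples of $x\wedge y$. Hence $\g$ is not a non-trivial free product.
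\end{Example}

\begin{Remark}
By Corollary \ref{cor:reduction}, Theorem \ref{thm:free} and \cite{Feldman}, a counterexample to Bourbaki's question in characteristic zero would contain a finitely generated one, and every presentation of the latter would have at least three generators and at least two relations. We have not been able to exclude this. Our proof uses the single relation twice: to ensure that the associated graded algebra has global dimension two, and through the equality $\dim H_2(E)=1$ in Lemmas \ref{lem:grouplike}, \ref{lem:S} and \ref{lem:tensor}.
\end{Remark}

\appendix

\section{Standard facts on enveloping algebras and coalgebras}

We record here the classical results used above.

\begin{itemize}
\item[(F1)] Let $H$ be a subalgebra of $L$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is a domain, and it is free as a left and as a right $U(H)$-module on bases containing $1$. Moreover,
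\[
L\cap U(H)=L\cap U(L)I_H=L\cap I_HU(L)=H .
\]
If $W$ is a vector space complement of $H$, symmetrization identifies $\Sym(W)$ with a subcoalgebra of $U(L)$, and multiplication $\Sym(W)\ot U(H)\to U(L)$ is bijective. The primitive elements of $\Sym(W)$ form the space $W$. The ring $U(L)$ embeds in a skew field \cite{Cohn61}.

\item[(F2)] For an $H$-module $C$ and an $L$-module $Y$, one has
\[
(U\ot_{U(H)}C)\ot Y\cong U\ot_{U(H)}(C\ot Y).
\]
In particular, $P\ot Y$ is free when $P$ is free. Shapiro's lemma states that $H_*(L,U\ot_{U(H)}C)\cong H_*(H,C)$. For a right module $T$, regarded as a left module through the antipode, $\Tor^U_*(T,Y)\cong H_*(L,T\ot Y)$.

\item[(F3)] Let $\g$ be positively graded. A graded module $Y$ that is bounded below has a minimal graded free resolution, whose $j$-th term is generated by a copy of $H_j(\g,Y)$. Graded projective modules that are bounded below are free, and the graded global dimension of $U(\g)$ is the projective dimension of $k$. The spaces $H_1(\g,k)$ and $H_2(\g,k)$ give the generators and the relations of a minimal graded presentation of $\g$. In a free graded Lie algebra $F$, any homogeneous lift of a basis of $F/[F,F]$ is a basis.

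\item[(F4)] A cocommutative coalgebra over an algebraically closed field is the direct sum of its irreducible components, each containing exactly one grouplike element. A morphism of coalgebras whose domain has a one-dimensional coradical is injective as soon as it is injective on primitive elements.

If a subcoalgebra $E_0$ of $E$ contains the coradical, the subspaces
\[
E_j=\Delta^{-1}(E_{j-1}\ot E+E\ot E_0)
\]
form the \emph{wedge filtration}. It exhausts $E$ and satisfies
\[
\Delta(E_j)\subseteq\sum_aE_a\ot E_{j-a},\qquad\Delta^{-1}(E_a\ot E+E\ot E_b)=E_{a+b+1}.
\]
See \cite[Chapters VIII, IX and XI]{Sweedler}.

\item[(F5)] Over a free associative algebra, submodules of free modules are free. A directed union of free associative algebras is a semifir, and projective modules over a semifir are free. See \cite[Chapters 0 and 2]{Cohn06}.
\end{itemize}

\end{document}
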